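\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title[Ground states of the HMF Poisson model]{A short proof of the stability of ground states for the HMF Poisson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Fontaine, Lemou and M\'ehats on the existence and orbital stability of ground states of the Hamiltonian Mean Field (HMF) system with Poisson interaction, under one, two or infinitely many constraints. We pass to the limit in the potential alone, and compare a minimizing sequence with one explicit function built on the limiting potential. A single compactness lemma, obtained by integrating a pointwise inequality, then serves for all three stability theorems. We also show that equimeasurable minimizers of the problem with two constraints are translates of one another. This was known only locally, and the global statement removes the need for a continuity argument in time. Several hypotheses of the original theorems turn out to be unnecessary.
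\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The HMF Poisson model}

Hamiltonian mean field models \cite{MS,AR} are kinetic models for particles on a circle with a long range interaction. For the cosine interaction, a nonlinear stability criterion for inhomogeneous steady states is given in \cite{LLM}, and the long time dynamics near steady states is studied in \cite{FR,FRS}. The Poisson interaction gives a periodic, one-dimensional analogue of the gravitational Vlasov--Poisson system, whose ground states are classically studied by variational methods, see for instance \cite{GR}. For this interaction, Fontaine, Lemou and M\'ehats \cite{FLM} constructed minimizers of the energy under one, two or infinitely many constraints. They proved that each minimizer is orbitally stable in the first two cases, and that the set of minimizers is stable in the third. Theirs is the only proof we know of, and our purpose is to give a simpler one.

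With $\T=\R/2\pi\Z$, the unknown $f(t,\theta,v)\geq0$ solves
\begin{equation}\label{HMF}
\partial_tf+v\partial_\theta f-\partial_\theta\phi_f\,\partial_vf=0\quad\text{on }\R_+\times\T\times\R,\qquad f(0)=f_{init},
\end{equation}
where the potential is defined by
\begin{equation}\label{Poisson}
\phi_f''=\rho_f-\frac1{2\pi}\iint f,\qquad \int_\T\phi_f=0,\qquad \rho_f=\int_\R f\dd v.
\end{equation}
Double integrals are taken over $\T\times\R$. We work in
\[
X=\{f\geq0:\ \|f\|_X<\infty\},\qquad \|f\|_X=\|(1+v^2)f\|_{L^1}.
\]
For $f\in L^1$ we have $\phi_f\in\cC^1(\T)$ and $\|\phi_f'\|_{L^\infty}\leq\|\phi_f''\|_{L^1}\leq2\|f\|_{L^1}$. Hence the energy
\[
\cH(f)=\iint\frac{v^2}2f-\frac12\|\phi_f'\|_{L^2}^2
\]
is continuous on $X$. As in \cite{FLM}, we consider global weak solutions such that, at every time,
\begin{itemize}
\item the Casimir functionals $\iint\chi(f(t))$, where $\chi\in\cC^1(\R_+)$ and $\chi(0)=0$, keep their initial values;
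\item $\cH(f(t))\leq\cH(f_{init})$.
\end{itemize}
We call such solutions \emph{admissible}.

In \cite{FLM} each of the three problems has its own compactness argument. The first uses weak lower semicontinuity, together with the Csisz\'ar--Kullback inequality in the case of the entropy. The second follows a sequence of comparison functions and their Lagrange multipliers, and is completed by a local uniqueness result and a continuity argument in time. The third rests on the refined rearrangement inequality of \cite{L}. We replace these arguments by three observations.
\begin{enumerate}
\item The potentials of a minimizing sequence converge, along a subsequence, to some $\phi$. It is enough to solve the problem in which the potential is frozen at this one $\phi$, and that problem has an explicit solution. No weak limit of the distribution functions is taken, and the dependence of the solution on $\phi$ plays no role.
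\item For a frozen potential, the proof of the bathtub principle already gives strong convergence in $X$. This settles the problem with infinitely many constraints, for any datum in $X$.
\item A minimizer under one or two constraints minimizes $\cH$ among the functions equimeasurable to it, and only its translates do so. Its stability is therefore a special case of the previous result.
\end{enumerate}

Several ingredients come from earlier work. The comparison functions are those of \cite{FLM}. The identity \eqref{square} and the rearrangement with respect to the microscopic energy are the basic tools of \cite{LMR2,LMR3}, where their origin in the physics literature is described. Linearizing the energy at the limit of an extremizing sequence, and deducing stability in a class of rearrangements, follows Burton's work on ideal fluids \cite{B1,B2}. Lemma \ref{bathtub} is a qualitative counterpart of the inequalities of \cite{MP,L}, proved in the manner of \cite[Theorem 1.14]{LL}. The idea of separating minimizers by equimeasurability is due to \cite{LMR1,LMRi}, and the final argument by contradiction is that of \cite{CL}. No result of these papers is assumed below.

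Sections \ref{S1}, \ref{S2} and \ref{S3} treat one, two and infinitely many constraints. The first two take their stability statements from the last, which itself depends only on Section \ref{Sfreeze}.

\subsection{Statement of the results}

The six theorems are numbered as in the arXiv version of \cite{FLM}.

\subsubsection{One-constraint problem}

Let $j:\R_+\to\R$ be either $j(t)=t\ln t$, with $j(0)=0$, or a function such that
\begin{enumerate}
\item[(H1)] $j\in\cC^2(\R_+^*)$, $j''>0$ on $\R_+^*$, and $j(0)=j'(0)=0$;
\item[(H2)] $j(t)/t\to+\infty$ as $t\to+\infty$.
\end{enumerate}
For $u\in\R$, the strictly convex function $t\mapsto j(t)-ut$ has exactly one minimum point $G(u)$ on $\R_+$, namely
\[
G(u)=\exp(u-1)\quad\text{if }j(t)=t\ln t,\qquad G(u)=(j')^{-1}(u_+)\quad\text{under (H1), (H2).}
\]
The function $G$ is continuous and nondecreasing, tends to $+\infty$ at $+\infty$, and satisfies $j'(G(u))=u$ whenever $G(u)>0$. Put $E_j=\{f\in X:\ j(f)\in L^1\}$. For $M>0$, the first problem is
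\begin{equation}\label{P1}
\inf\Big\{\cH(f)+\iint j(f):\ f\in E_j,\ \iint f=M\Big\}.
\end{equation}

\begin{theo}[Existence of ground states]\label{T1}
The infimum \eqref{P1} is finite and attained. Every minimizer $f_0$ is a steady state of \eqref{HMF}, and
\[
f_0=G\Big(\lambda-\frac{v^2}2-\phi_{f_0}\Big)\quad\text{for some }\lambda\in\R.
\]
Under {\rm(H1), (H2)}, $f_0$ is continuous, compactly supported and piecewise $\cC^1$. For $j(t)=t\ln t$, it is $\cC^\infty$.
\end{theo}

\begin{defi}
The distribution function of $f\in X$ is $\mu_f(s)=|\{f>s\}|$, $s>0$. Two functions are equimeasurable when they have the same distribution function. We write $\Eq(g)=\{f\in X:\ \mu_f=\mu_g\}$.
\end{defi}

Equimeasurable functions have the same $L^\infty$ norm, and the same integral $\iint\chi(f)$ for each Borel function $\chi\geq0$ with $\chi(0)=0$. Conversely, letting $\chi\in\cC^1$ increase to $\one_{(s,\infty)}$, we see that an admissible solution with $f_{init}\in X$ stays in $\Eq(f_{init})$.

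\begin{lem}[Uniqueness under equimeasurability]\label{U1}
Two equimeasurable minimizers of \eqref{P1} differ by a translation in $\theta$.
\end{lem}

\begin{theo}[Orbital stability of ground states]\label{T2}
Every minimizer $f_0$ of \eqref{P1} is orbitally stable, in the following sense. For each $\varepsilon>0$ there is $\eta>0$ such that, for every admissible solution with $f_{init}\in X$ and $\|f_{init}-f_0\|_X<\eta$, and every $t\geq0$, there is $\theta(t)\in\T$ with
\[
\|f(t,\cdot+\theta(t),\cdot)-f_0\|_X<\varepsilon.
\]
\end{theo}

In \cite{FLM} it is also assumed that $f_{init}\in E_j$ and $|\iint j(f_{init})-\iint j(f_0)|<\eta$.

\subsubsection{Two-constraints problem}

Let $j$ satisfy (H1), (H2), and let $M,M_j>0$. The second problem is
\begin{equation}\label{P2}
\inf\Big\{\cH(f):\ f\in E_j,\ \iint f=M,\ \iint j(f)=M_j\Big\}.
\end{equation}

\begin{theo}[Existence of ground states]\label{T3}
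The infimum \eqref{P2} is finite and attained. Every minimizer $f_0$ is a steady state of \eqref{HMF}, and
\begin{equation}\label{form}
f_0=G\bigg(\frac{\lambda-\frac{v^2}2-\phi_{f_0}}{T}\bigg)\quad\text{for some }\lambda\in\R,\ T>0.
\end{equation}
It is continuous, compactly supported and piecewise $\cC^1$. Moreover $\rho_{f_0}\in\cC^0(\T)$ and $\phi_{f_0}\in\cC^2(\T)$.
\end{theo}

\begin{lem}[Uniqueness under equimeasurability]\label{U2}
Two equimeasurable minimizers of \eqref{P2} differ by a translation in $\theta$.
\end{lem}

\begin{theo}[Orbital stability of ground states]\label{T4}
Every minimizer of \eqref{P2} is orbitally stable in the sense of Theorem \ref{T2}.
\end{theo}

In \cite{FLM} the multiplier $T$ is denoted by $-\mu_0$, and there is a further hypothesis $1<p\leq tj'(t)/j(t)\leq q$, which we do not need. For inhomogeneous minimizers, the uniqueness statement proved there is local in $T$.

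\subsubsection{Problem with infinitely many constraints}

For $g\in X$, the third problem is
\begin{equation}\label{P3}
H_0=\inf\{\cH(f):\ f\in\Eq(g)\}.
\end{equation}
We denote the set of its minimizers by $\cM(g)$.

\begin{theo}[Existence of ground states]\label{T5}
The infimum \eqref{P3} is finite and attained. Every minimizer is a steady state of \eqref{HMF}.
\end{theo}

\begin{theo}[Orbital stability of the set of ground states]\label{T6}
Let $f_0\in\cM(g)$ and $\varepsilon>0$. There is $\eta>0$ such that every admissible solution with $f_{init}\in X$ and $\|f_{init}-f_0\|_X<\eta$ satisfies
\begin{equation}\label{setstab}
\inf_{F\in\cM(g)}\|f(t)-F\|_X<\varepsilon\quad\text{for all }t\geq0.
\end{equation}
\end{theo}

In \cite{FLM}, $g$ is bounded and continuous and $f_{init}$ is bounded. No shift appears in \eqref{setstab} because $\cM(g)$ is invariant under translations in $\theta$. The nearby minimizer may depend on $t$. The notation of \cite{FLM} does not display this dependence, but the result announced and proved there is likewise the stability of the set. For general $g$, neither paper claims the stability of an individual minimizer.

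\section{Minimization problem with one constraint}\label{S1}

\subsection{Existence of ground states}

\subsubsection{Freezing the potential}\label{Sfreeze}

The two lemmas below apply to all three problems. For $\phi\in\cC^0(\T)$, we normalize the microscopic energy to have minimum zero:
\[
e_\phi(\theta,v)=\frac{v^2}2+\phi(\theta)-\min\phi.
\]
The volume of its sublevel sets,
\[
a_\phi(h)=|\{e_\phi<h\}|=2\sqrt2\int_\T(h-\phi+\min\phi)_+^{1/2}\dd\theta,
\]
is an increasing homeomorphism of $\R_+$.

\begin{lem}\label{freeze}
Let $f_n\in X$ satisfy $\iint f_n\to M<\infty$. Along a subsequence, $\phi_{f_n}$ converges in $H^1(\T)$ to a continuous function $\phi$, and for every $F\in X$ of mass $M$,
\[
\iint e_\phi(f_n-F)\leq\cH(f_n)-\cH(F)+o(1).
\]
\end{lem}

\begin{proof}
The functions $\phi_{f_n}$ are bounded in $W^{2,1}(\T)$, which embeds compactly in $H^1(\T)$. This gives $\phi$, which has mean zero. For $f\in X$, equation \eqref{Poisson} yields $\iint\phi f=-\int\phi'\phi_f'$, so that
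\begin{equation}\label{square}
\cH(f)=\iint(e_\phi+\min\phi)f+\frac12\|\phi'\|_{L^2}^2-\frac12\|\phi_f'-\phi'\|_{L^2}^2.
\end{equation}
The last term tends to zero for $f=f_n$ and is nonpositive for $f=F$. Subtract the two identities and use $\iint(f_n-F)\to0$.
\end{proof}

\begin{lem}\label{criterion}
Let $\cA\subset X$ consist of functions of the same mass, and let $C:\cA\to\R$. Suppose that for every $\phi\in\cC^0(\T)$ the functional
\[
L_\phi(f)=\iint e_\phi f+C(f)
\]
has exactly one minimizer $F^\phi$ on $\cA$, and that $F^\phi$ is a nonincreasing function of $e_\phi$. Then $J=\cH+C$ attains its infimum on $\cA$. Every minimizer $f$ satisfies $f=F^{\phi_f}$ and is a steady state of \eqref{HMF}.
\end{lem}

\begin{proof}
Take $f_n\in\cA$ with $J(f_n)\to\inf_\cA J\in[-\infty,\infty)$. Lemma \ref{freeze} provides $\phi$ such that, along a subsequence,
\[
0\leq L_\phi(f_n)-L_\phi(F^\phi)\leq J(f_n)-J(F^\phi)+o(1).
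\]
Hence $F^\phi$ minimizes $J$. If $f$ is any minimizer, take $f_n=f$. Then $\phi=\phi_f$, and the same inequalities give $L_\phi(f)=L_\phi(F^\phi)$, so $f=F^\phi$.

For this $\phi$ we have $e_\phi\in\cC^1$, and $(v\partial_\theta-\phi'\partial_v)\chi(e_\phi)=0$ for all $\chi\in\cC^1(\R)$. By dominated convergence, this remains true in the sense of distributions when $\chi$ is the indicator function of an interval. Thus $v\partial_\theta-\phi'\partial_v$ annihilates each $\one_{\{f>s\}}$, and hence also $f=\int_0^\infty\one_{\{f>s\}}\dd s$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T1}}\label{SproofT1}

We keep a parameter $T>0$ for use in Section \ref{S2}.

\medskip
\noindent\textbf{Step 1.} Existence and form of the minimizers.

Given $\phi\in\cC^0(\T)$ and $\alpha\in\R$, set
\begin{equation}\label{FaT}
F_{\alpha,T}=G(\alpha-e_\phi/T).
\end{equation}
This function is continuous, and is either compactly supported or Gaussian in $v$, so it belongs to $E_j$. At each point, $F_{\alpha,T}$ is the only minimizer of $t\mapsto e_\phi t+Tj(t)-\alpha Tt$. Integrating, we find that for every $f\in E_j$ with the same mass as $F_{\alpha,T}$,
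\begin{equation}\label{convex}
\iint e_\phi f+T\iint j(f)>\iint e_\phi F_{\alpha,T}+T\iint j(F_{\alpha,T})\quad\text{unless }f=F_{\alpha,T}\text{ a.e.}
\end{equation}
The mass of $F_{\alpha,1}$ is continuous in $\alpha$, with limits $0$ at $-\infty$ and $+\infty$ at $+\infty$. It therefore equals $M$ for some $\alpha$. By \eqref{convex}, Lemma \ref{criterion} applies to the constraint set of \eqref{P1}, with $C(f)=\iint j(f)$ and $F^\phi=F_{\alpha,1}$. Hence minimizers exist, are steady states, and have the form \eqref{form} with $T=1$.

\medskip
\noindent\textbf{Step 2.} Regularity.

Let $f_0\in X$ have the form \eqref{form}. Since $\phi_{f_0}\in\cC^1$, both $f_0$ and $\rho_{f_0}$ are continuous, and \eqref{Poisson} gives $\phi_{f_0}\in\cC^2$. Under (H1), (H2), the function $G$ vanishes on $\R_-$ and is $\cC^1$ on $\R_+^*$. Thus $f_0$ has compact support and is $\cC^1$ off the curve $v^2/2+\phi_{f_0}=\lambda$. If $j(t)=t\ln t$, then $\rho_{f_0}$ is a multiple of $\exp(-\phi_{f_0}/T)$, and iterating \eqref{Poisson} shows that $\phi_{f_0}$ and $f_0$ are $\cC^\infty$.\qed

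\subsection{Orbital stability of the ground states}

\subsubsection{Uniqueness under equimeasurability}\label{Sode}

Let $f$ have mass $M>0$ and the form \eqref{form}. We write
\[
f=G\Big(\psi(\theta)-\frac{v^2}{2T}\Big),\qquad\psi=\frac{\lambda-\phi_f}T\in\cC^2(\T),\qquad\alpha=\max\psi,\qquad\beta=\min\psi.
\]
Since $G(\alpha)=\|f\|_{L^\infty}>0$, we have
\begin{equation}\label{alpha}
\alpha=j'(\|f\|_{L^\infty}).
\end{equation}
Define
\[
R(u)=\int_\R G\Big(u-\frac{w^2}2\Big)\dd w,\qquad V(u)=\int_u^\alpha\Big(\sqrt T\,R(r)-\frac M{2\pi}\Big)\dd r.
\]
The function $R$ depends only on $j$, and is continuous and nondecreasing. Hence $V$ is $\cC^1$ and concave.

\begin{lem}\label{ode}
The numbers $M,T,\alpha$ determine $f$ up to a translation in $\theta$. If $\psi$ is not constant, then $V>0$ on $(\beta,\alpha)$, and there is an integer $N\geq1$ such that
\begin{equation}\label{level}
|\{\psi>u\}|=N\ell(u)\quad\text{for }\beta<u<\alpha,\qquad\text{where }\ \ell(u)=\int_u^\alpha\sqrt{\frac T{2V(r)}}\dd r.
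\end{equation}
\end{lem}

\begin{proof}
We have $\rho_f=\sqrt T\,R(\psi)$. Equation \eqref{Poisson}, and its first integral evaluated at a maximum of $\psi$, read
\begin{equation}\label{first}
T\psi''=V'(\psi),\qquad\frac T2\psi'^2=V(\psi).
\end{equation}
The number $-V'(\alpha)$ is the maximum of $\rho_f$ minus its mean. If it is zero, then $\rho_f$ is constant and $\psi\equiv\alpha$.

Otherwise $V'(\alpha)<0$ and $\beta<\alpha$. The concave function $V$ vanishes at $\beta$ and $\alpha$ by \eqref{first}. It is therefore positive on $(\beta,\alpha)$, its only zero below $\alpha$ is $\beta$, and $V'(\beta)>0$. By \eqref{first}, the critical points of $\psi$ are the points where $\psi\in\{\alpha,\beta\}$, and they are nondegenerate. They cut $\T$ into a finite number $N$ of arcs, on each of which $\psi$ runs monotonically between $\alpha$ and $\beta$. On such an arc, \eqref{first} shows that the value $u$ is taken at distance $\ell(u)$ from the endpoint where $\psi=\alpha$. This proves \eqref{level}. It also shows that, if $\psi(\theta_0)=\alpha$,
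\[
\psi(\theta_0+\theta)=\ell^{-1}\big(\operatorname{dist}(\theta,2\ell(\beta)\Z)\big).
\]
Since $V$, and with it $\beta$ and $\ell$, depend only on $M,T,\alpha$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{U1}]
Both minimizers have mass $M$ and $T=1$, and by \eqref{alpha} they have the same $\alpha$. Apply Lemma \ref{ode}.
\end{proof}

\subsubsection{Proof of Theorem \ref{T2}}\label{SproofT2}

Every $f\in\Eq(f_0)$ belongs to $E_j$ and has the same mass and the same integral $\iint j(f)$ as $f_0$. It follows that $f_0\in\cM(f_0)$, and that every element of $\cM(f_0)$ minimizes \eqref{P1}. By Lemma \ref{U1}, $\cM(f_0)$ is the set of translates of $f_0$. The statement is then Theorem \ref{T6} with $g=f_0$.\qed

\section{Problem with two constraints}\label{S2}

\subsection{Adjusting the two parameters}

In this section $j$ satisfies (H1), (H2). The next lemma is the existence part of \cite[Lemma 3.1]{FLM}, from which we keep the use of Jensen's inequality.

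\begin{lem}\label{fit}
For every $\phi\in\cC^0(\T)$ there are $\alpha,T>0$ such that the function \eqref{FaT} satisfies $\iint F_{\alpha,T}=M$ and $\iint j(F_{\alpha,T})=M_j$.
\end{lem}

\begin{proof}
Both integrals are continuous in $(\alpha,T)$ by dominated convergence. For fixed $\alpha>0$, the mass is strictly increasing in $T$. It tends to $0$ as $T\to0$, being at most $G(\alpha)a_\phi(\alpha T)$, and to $+\infty$ as $T\to\infty$, since $F_{\alpha,T}$ increases to $G(\alpha)>0$ everywhere. So it equals $M$ for exactly one $T=T(\alpha)$, and strict monotonicity makes $T(\alpha)$ continuous. Write $F=F_{\alpha,T(\alpha)}$. It suffices to show that $\iint j(F)$ tends to $0$ as $\alpha\to0$ and to $+\infty$ as $\alpha\to\infty$.

By convexity, $0\leq j(F)\leq Fj'(F)\leq\alpha F$, which gives the first limit. For the second, $F\geq G(\alpha/2)$ on $\{e_\phi<\alpha T/2\}$, so
\[
a_\phi(\alpha T/2)\leq M/G(\alpha/2)\to0.
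\]
Therefore $\alpha T\to0$, and $\sigma:=|\{F>0\}|=a_\phi(\alpha T)\to0$. Jensen's inequality and (H2) give $\iint j(F)\geq\sigma j(M/\sigma)\to+\infty$.
\end{proof}

\subsection{Existence of ground states}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\cA$ be the constraint set of \eqref{P2}, and let $F^\phi\in\cA$ be given by Lemma \ref{fit}. Since $\iint j(f)$ is constant on $\cA$, inequality \eqref{convex} says that $F^\phi$ is the only minimizer of $\iint e_\phi f$ on $\cA$. Lemma \ref{criterion} with $C=0$ shows that minimizers exist, are steady states, and have the form \eqref{form}. Their regularity was proved in Step 2 of Section \ref{SproofT1}.
\end{proof}

\subsection{Orbital stability of the ground states}

\subsubsection{Uniqueness under equimeasurability}

For a fixed profile, the distribution function of a steady state determines that of its potential where the density is positive, an idea used in \cite{LMRi}. Here the profile contains the unknown $T$, which we recover as well by means of \eqref{level}.

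\begin{proof}[Proof of Lemma \ref{U2}]
By \eqref{alpha} and Lemma \ref{ode}, it suffices to prove that two equimeasurable minimizers have the same $T$. Let $f$ be a minimizer, with the notation of Section \ref{Sode}. Then $\alpha>0$ and $j'(f)=(\psi-\frac{v^2}{2T})_+$. The function
\[
Q(u)=\frac{\sqrt2}\pi\iint\big(j'(f)-u\big)_+^{1/2},\qquad0<u<\alpha,
\]
depends only on $\mu_f$. Since $\int_\R(c-\frac{v^2}{2T})_+^{1/2}\dd v=\pi\sqrt{T/2}\;c_+$, we have
\[
Q(u)=\sqrt T\int_\T(\psi-u)_+\dd\theta=\sqrt T\int_u^\alpha|\{\psi>r\}|\dd r.
\]
If $\psi$ is constant, $Q$ is affine with slope $-2\pi\sqrt T$. If not, \eqref{level} gives, for $\max(\beta,0)<u<\alpha$,
\begin{equation}\label{Q}
Q''(u)=\frac{NT}{\sqrt{2V(u)}}>0,\qquad\text{hence}\qquad\frac{\mathrm d}{\mathrm du}\,\frac1{2Q''(u)^2}=\frac{\frac M{2\pi}-\sqrt T\,R(u)}{N^2T^2}.
\end{equation}

Now let $f_1,f_2$ be equimeasurable minimizers. They share $\alpha$ and $Q$, so either both $\psi_i$ are constant or neither is. In the first case the slope of $Q$ gives $T_1=T_2$. In the second case, as $R$ is strictly increasing on $\R_+$, \eqref{Q} shows that the two affine functions
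\[
r\longmapsto\frac{\frac M{2\pi}-\sqrt{T_i}\,r}{N_i^2T_i^2},\qquad i=1,2,
\]
agree on a nonempty open interval, hence everywhere. Their zeros $M/(2\pi\sqrt{T_i})$ coincide, so $T_1=T_2$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T4}}

Let $f_0$ minimize \eqref{P2}. All elements of $\Eq(f_0)$ satisfy the two constraints. Hence $f_0\in\cM(f_0)$, and every element of $\cM(f_0)$ minimizes \eqref{P2}. By Lemma \ref{U2}, $\cM(f_0)$ is the set of translates of $f_0$, and Theorem \ref{T6} with $g=f_0$ concludes.\qed

\section{Problem with infinitely many constraints}\label{S3}

\subsection{Rearrangement with respect to the microscopic energy}

Fix $g\in X$ and $\phi\in\cC^0(\T)$, and write $e=e_\phi$. For $s>0$ put $h(s)=a_\phi^{-1}(\mu_g(s))$, and define
\[
F=g^{*\phi}=\int_0^\infty\one_{\{e<h(s)\}}\dd s.
\]
This is a nonincreasing function of $e$. Since $h$ is nonincreasing and right-continuous,
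\begin{equation}\label{sets}
\{F>s\}=\{e<h(s)\}\quad\text{for all }s>0.
\end{equation}
In particular $\mu_F=\mu_g$.

\begin{lem}[Bathtub principle with convergence]\label{bathtub}
The function $F=g^{*\phi}$ belongs to $\Eq(g)$ and is the only minimizer of $\iint ef$ on this set. Moreover, if $f_n\in X$ satisfy
\[
\mu_{f_n}\to\mu_g\ \text{ in }L^1(\R_+),\qquad\limsup_{n\to\infty}\iint e(f_n-F)\leq0,
\]
then $\|f_n-F\|_X\to0$.
\end{lem}

\begin{proof}
\textbf{Step 1.} The basic inequality.

Let $f\in X$ and $s>0$. By \eqref{sets}, we have pointwise
\[
(e-h(s))\big(\one_{\{f>s\}}-\one_{\{F>s\}}\big)\geq(h(s)-e)\one_{\{f\leq s<F\}}\geq0.
\]
All terms are integrable on $\T\times\R$, and so
\[
\iint_{\{F>s\}}e+\iint_{\{f\leq s<F\}}(h(s)-e)\leq\iint_{\{f>s\}}e+h(s)\big(\mu_g(s)-\mu_f(s)\big)_+.
\]
Let $\Gamma=\{(\theta,v,s):0<s<F(\theta,v)\}$, a set on which $h-e>0$, and let $\Gamma_f=\Gamma\cap\{f\leq s\}$. The four terms above are nonnegative, and integration in $s$ gives
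\begin{equation}\label{basic}
\iint eF+\int_{\Gamma_f}(h-e)\leq\iint ef+\int_0^\infty h\,(\mu_g-\mu_f)_+\dd s.
\end{equation}
For $f\in\Eq(g)$, for instance $f=g$, the last term vanishes. Thus $F\in X$, and $F$ minimizes $\iint ef$ on $\Eq(g)$. Uniqueness will follow from the convergence statement applied to a constant sequence.

\medskip
\noindent\textbf{Step 2.} Convergence.

For fixed $\theta$ and $s$, the set $\{v:e<h(s)\}$ is an interval $(-w,w)$, possibly empty, on which $h(s)-e=(w^2-v^2)/2$. This function has the same integral over $(-w,w)$ as $v^2$, namely $2w^3/3$. Hence $h(s)\mu_g(s)=\iint_{\{F>s\}}(e+v^2)$, and
\[
\int_0^\infty h\,\mu_g\dd s=\iint(e+v^2)F<\infty.
\]
The functions $h\,(\mu_g-\mu_{f_n})_+$ are dominated by $h\mu_g$, and each of their subsequences has a further subsequence tending to zero a.e. So their integrals tend to zero, and \eqref{basic} yields $\int_{\Gamma_{f_n}}(h-e)\to0$. For $\delta>0$,
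\[
\iint(1+e)(F-f_n)_+=\int_{\Gamma_{f_n}}(1+e)\leq\frac1\delta\int_{\Gamma_{f_n}}(h-e)+\int_{\Gamma\cap\{h-e<\delta(1+e)\}}(1+e).
\]
The last term does not depend on $n$. It tends to zero with $\delta$, because $h-e>0$ on $\Gamma$ and $\int_\Gamma(1+e)=\iint(1+e)F<\infty$. Therefore $\iint(1+e)(F-f_n)_+\to0$. Finally $\iint(f_n-F)=\int_0^\infty(\mu_{f_n}-\mu_g)\dd s\to0$, so
\[
\iint(1+e)|f_n-F|=\iint(1+e)(f_n-F)+2\iint(1+e)(F-f_n)_+\leq o(1).
\]
Since $1+v^2\leq2(1+e)$, this proves the lemma.
\end{proof}

\subsection{Existence of ground states}

\begin{proof}[Proof of Theorem \ref{T5}]
By Lemma \ref{bathtub}, Lemma \ref{criterion} applies with $\cA=\Eq(g)$, $C=0$ and $F^\phi=g^{*\phi}$. It also shows that every minimizer satisfies $f=g^{*\phi_f}$.
\end{proof}

\subsection{Orbital stability of the ground states}

\begin{proof}[Proof of Theorem \ref{T6}]
Suppose that the statement fails for some $\varepsilon>0$. Then there are admissible solutions $f^n$ with $\|f^n_{init}-f_0\|_X\to0$, and times $t_n$, such that $f_n=f^n(t_n)$ is at distance at least $\varepsilon$ from $\cM(g)$. We have $\mu_{f_n}=\mu_{f^n_{init}}$ and $\mu_g=\mu_{f_0}$, so
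\[
\|\mu_{f_n}-\mu_g\|_{L^1(\R_+)}\leq\int_0^\infty\!\!\iint\big|\one_{\{f^n_{init}>s\}}-\one_{\{f_0>s\}}\big|\dd\theta\dd v\dd s=\|f^n_{init}-f_0\|_{L^1}\to0.
\]
In particular $\iint f_n\to\iint g$. Moreover $\cH(f_n)\leq\cH(f^n_{init})\to H_0$.

Take the subsequence and the potential $\phi$ of Lemma \ref{freeze}, and put $F=g^{*\phi}$. Since $F\in\Eq(g)$, we have $\cH(F)\geq H_0$, and therefore
\[
\iint e_\phi(f_n-F)\leq\cH(f_n)-\cH(F)+o(1)\leq o(1).
\]
Lemma \ref{bathtub} gives $\|f_n-F\|_X\to0$. Then $\cH(F)=\lim\cH(f_n)\leq H_0$, so $F\in\cM(g)$. This contradicts the choice of $f_n$.
\end{proof}

\end{document}
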